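# The central limit theorem for all mixing algebraic $\mathbb Z^d$-actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen and Conze proved a central limit theorem along Følner sequences for totally ergodic actions by commuting endomorphisms of a *connected* compact abelian group. We prove it for every compact abelian group, although mixing of all orders can then fail. More generally, we determine exactly which sequences of nonnegative weights satisfy the theorem. The criterion involves only two-term equations in the dual group. It holds, for example, for arbitrary finite sets $D_N$ with $|D_N|/\log(2+\operatorname{diam}D_N)\to\infty$, and this threshold is sharp.

## 1. Introduction

### Setting

Let $G\neq\{0\}$ be a compact abelian group with its Haar probability measure. Write its dual group $M$ additively, and let $\chi_a$ be the character corresponding to $a\in M$. An action $T$ of $\mathbb Z^d$, $d\ge1$, by automorphisms of $G$ makes $M$ a module over $\mathcal R=\mathbb Z[u_1^{\pm1},\dots,u_d^{\pm1}]$, by the rule $\chi_a\circ T^n=\chi_{u^na}$.

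**We assume throughout that $T$ is totally ergodic**, or equivalently mixing:
$$u^na\ne a\qquad(n\neq0,\ a\neq0).$$
A totally ergodic $\mathbb N^d$-action by surjective endomorphisms is a factor of such an action [7, §2.1], so all our results apply to endomorphisms too.

For $f\in L^2(G)$ of mean zero, put
$$\|f\|_A=\sum_a|\hat f(a)|,\qquad \|f\|_*^2=\sum_{O}\Big(\sum_{a\in O}|\hat f(a)|\Big)^2,$$
where $O$ runs over the orbits in $M\setminus\{0\}$. Then $\|f\|_*\le\|f\|_A$. Let $\mathcal F$ be the space of real mean-zero $f$ with $\|f\|_*<\infty$. This condition already appears in [7, §1.2] and, as I recall, in an equivalent form in [14].

A *weight* is a function $w:\mathbb Z^d\to\mathbb R$ with $\|w\|_2\le1$. Put $S_wf=\sum_n w(n)\,f\circ T^n$. Each orbit is a copy of $\mathbb Z^d$, and Young's inequality on each orbit gives
$$\|S_wf\|_2\le\|w\|_2\|f\|_*,\qquad \sum_n|\langle f\circ T^n,f\rangle|\le\|f\|_*^2.\tag{1}$$
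We call an $L^2$-bounded sequence $(S_N)$ *asymptotically Gaussian* if $\mathbb Ee^{itS_N}-e^{-t^2\|S_N\|_2^2/2}\to0$ for all real $t$. By convention $\mathcal N(0,0)=\delta_0$.

### Previous results

* For $d=1$, the central limit theorem (CLT) is due to Leonov (see [7]). Levin [14] proved the CLT and its functional form over boxes for commuting toral endomorphisms.
* The main theorem of Cohen and Conze [7, Theorem 2.18] is the CLT along Følner sequences for **connected** $G$ and $\|f\|_A<\infty$. In [8] they treat further summation methods, including random walks, again for connected $G$. Both papers rest on mixing of all orders, which Schmidt and Ward [15] proved for connected groups.
* The general theorem of Björklund and Gorodnik [4] requires exponential mixing of all orders. On disconnected groups even mixing of three sets can fail [13].
* For disconnected groups, Cohen and Conze [9] proved the CLT for a special family: multiplications by one-variable polynomials on $\mathbb F_p^{\mathbb Z}$ and their natural extensions, including Ledrappier's example. They count non-mixing configurations, following [3].

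I know of no earlier result that covers all mixing algebraic actions, or that characterizes the admissible weights.

### New results

For $a,b\in M\setminus\{0\}$ define
$$\delta_{a,b}(w)=\sup_{c\in M\setminus\{0\}}\ \sum_{(n,m):\ u^na+u^mb=c}|w(n)w(m)|.$$
For a sequence of weights $(w_N)$, consider the condition
$$\delta_{a,b}(w_N)\to0\quad\text{for all }a,b\in M\setminus\{0\}.\tag{D}$$

**Theorem 1 (exact criterion).** *Let $G$ be any compact abelian group.*

*(a) If (D) holds, then $S_{w_N}f$ is asymptotically Gaussian for every $f\in\mathcal F$.*

*(b) Conversely, if $w_N\ge0$ and $S_{w_N}f$ is asymptotically Gaussian for every real mean-zero trigonometric polynomial $f$, then (D) holds.*

**Theorem 2.** *Each of the following implies (D).*

*(i) $\|w_N(\cdot+e)-w_N\|_2\to0$ for at least one $e\in\mathbb Z^d\setminus\{0\}$.*

*(ii) $\|w_N\|_\infty^2\log(2+\operatorname{diam}\operatorname{supp}w_N)\to0$.*

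*(iii) $G$ is connected and $\|w_N\|_\infty\to0$.*

Case (iii) recovers what the method of [7, 8] gives. In (ii), "tends to $0$" cannot be weakened to "is bounded", even if $\|w_N\|_\infty\to0$ (Example 6.1). Case (i) removes connectedness from the theorem of Cohen and Conze, with no restriction on the Følner sequence:

**Corollary 3.** *Let $G$ be any compact abelian group, $(D_N)$ any Følner sequence in $\mathbb Z^d$, and $f\in\mathcal F$. Then*
$$|D_N|^{-1/2}\sum_{n\in D_N}f\circ T^n\ \Longrightarrow\ \mathcal N(0,\sigma^2),\qquad\sigma^2=\sum_{n\in\mathbb Z^d}\langle f\circ T^n,f\rangle .$$
*If $\|f\|_A<\infty$, then all moments converge as well, and the processes*
$$W_N(t)=N^{-d/2}\sum_n\operatorname{vol}\big((n+[0,1]^d)\cap[0,Nt]\big)\,f\circ T^n,\qquad t\in[0,1]^d,$$
*converge in law in $C([0,1]^d)$ to $\sigma$ times a Brownian sheet.*

Section 7 adds a complement on tori, where the critical logarithmic exponent for the Fourier tail is exactly $d/2$.

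### Method

Moments of $S_wf$ are weighted counts of solutions of $\sum_i u^{n_i}a_i=0$. Let $\mu=w^2$, viewed as a measure on $\mathbb Z^d$. If $\mu$ has small atoms, we construct a set $E$ of small $\mu\otimes\mu$-measure such that *every* solution has a pair $(n_i,n_j)$ in $E$ (Section 4). Under (D), such pairs are negligible unless the two corresponding terms cancel (Section 3). What remains is Wick's formula.

Condition (D) is modelled on the condition of Aistleitner and Berkes [2] for lacunary sums. The valuation argument in Lemma 2.2 is Chang's [5]. Lemma 3.1 is a variant of a theorem of Voloch [16]. The automaton in Lemma 4.2 follows ideas of Derksen [10] and Adamczewski–Bell [1], and part (a) of that lemma is a weak form of the structure theorem of Derksen and Masser [11]. We prove all of these in the form we need.

## 2. Preliminaries

In the equation $u^na+u^mb=c$ with $a,b\neq0$, each of $n,m$ determines the other. So Cauchy–Schwarz gives $|\delta_{a,b}(w)-\delta_{a,b}(w')|\le2\|w-w'\|_2$. By this and (1), we may truncate the weights, and we assume in the proofs of Theorems 1 and 2 that they are finitely supported.

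**Lemma 2.1.** *Let $M'\neq0$ be a finitely generated submodule of $M$. There are a finitely generated field $K$, a ring homomorphism $\mathcal R\to K$ for which $n\mapsto u^n\in K^*$ is injective, and a nonzero $\mathcal R$-linear map $\phi:M'\to K$. If $G$ is connected, one can take $\operatorname{char}K=0$.*

*Proof.* Let $\mathfrak p$ be a minimal prime of the support of $M'$, and let $K=\operatorname{Frac}(\mathcal R/\mathfrak p)$. Being minimal, $\mathfrak p$ is an associated prime, so it is the annihilator of a nonzero element of $M'$. Hence $u^n-1\notin\mathfrak p$ for $n\ne0$. If $G$ is connected, then $M$ is torsion-free, so $\mathfrak p\cap\mathbb Z=0$.

By Nakayama's lemma, $M'\otimes_{\mathcal R}K\neq0$. Compose $M'\to M'\otimes_{\mathcal R}K$ with a nonzero $K$-linear form. ∎

A vanishing sum is *nondegenerate* if no proper nonempty subsum vanishes. We use the following facts about $K$.

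**Characteristic $0$.** By the theorem of Evertse, Schlickewei and Schmidt [12, Theorem 1.1], an equation $b_1x_1+\dots+b_kx_k=1$ with $b_i\in K^*$ has at most $\exp((6k)^{3k}(h+1))$ solutions without vanishing subsum in any subgroup of $(K^*)^k$ of rank $h$. Consequently:

**(ESS)** For $b_1,\dots,b_r\in K^*$, the nondegenerate solutions of $\sum_iu^{n_i}b_i=0$ give at most $C(r,d)$ values of $(n_1-n_r,\dots,n_{r-1}-n_r)$.

**Characteristic $p$.** The group $\Delta$ of roots of unity in $K$ is finite, and $K^*/\Delta$ embeds in the divisor group of a normal projective model of $K$. Thus $K^*/\Delta$ is free abelian, and every $x\in K^*\setminus\Delta$ has $v(x)\neq0$ for some discrete valuation $v$.

Choose elements of $K^*$ representing a basis of $K^*/\Delta$. Any finite subset of $K^*$ lies in a group
$$\Gamma=\{\zeta g^z:\ \zeta\in\Delta,\ z\in\mathbb Z^s\},\qquad g^z=g_1^{z_1}\cdots g_s^{z_s},$$
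where $g_1,\dots,g_s$ belong to this basis. We call such a group *standard*. If $x\in K^*$ has a nonzero power in $\Gamma$, then $x\in\Gamma$. Let $\pi:K^*\to\mathbb Z^s$ be the projection onto the corresponding $s$ coordinates, so that $\pi(\zeta g^z)=z$.

**Lemma 2.2.** *For $2\le q<\infty$ and $a\neq0$ we have $\|S_w\chi_a\|_q\le C_{q,d}\|w\|_2$. Hence $\|S_wf\|_q\le C_{q,d}\|w\|_2\|f\|_A$ for mean-zero $f$.*

*Proof.* We may assume that $q=2m$ is even and that $w\geq0$ is finitely supported. Apply Lemma 2.1 to $\mathcal Ra$. Since $\phi(a)\ne0$, the quantity $\|S_w\chi_a\|_q^q$ is at most the sum of $\prod_i w(n_i)$ over the solutions of
$$u^{n_1}+\dots+u^{n_m}-u^{n_{m+1}}-\dots-u^{n_q}=0\quad\text{in }K.\tag{2}$$

In characteristic $0$, split each solution into nondegenerate blocks. A block has size $j\ge2$. By (ESS) and Hölder's inequality it contributes at most $C\|w\|_j^j\le C\|w\|_2^j$. Summing over the partitions of $\{1,\dots,q\}$ gives the bound.

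In characteristic $p$, the sum equals $\|F\|_q^q$, where $F=\sum w(n)\chi_{u^n}$ is a function on the dual of the discrete group $(K,+)$. We show by induction on $j$ that
$$\|F\|_q^2\le\tbinom q2^j\|w\|_2^2$$
whenever $w$ is supported on a coset of a subgroup of rank $j$. The case $j=0$ is trivial.

For $j>0$, choose a valuation $v$ such that $v(u^n)$ is not constant on the coset. Let $F_k$ be the part of $F$ with $v(u^n)=k$. In a solution of (2), the least valuation is attained at least twice. A union bound and Hölder's inequality give
$$\|F\|_q^q\le\tbinom q2\sum_k\|F_k\|_q^2\,\|F\|_q^{q-2}.$$
Each $F_k$ comes from a coset of rank $j-1$, so the induction closes. ∎

## 3. Two-term equations

**Lemma 3.1.** *Let $\operatorname{char}K=p$ and let $\Gamma$ be standard. The set*
$$X=\{\xi\in K\setminus K^p:\ \xi\in\Gamma,\ 1-\xi\in\Gamma\}$$
*is finite. There is $C_0$ such that, for every $h\in K^*$, all but at most $C_0$ solutions $(x,y)\in\Gamma^2$ of $x+y=h$ have the form*
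$$(x,y)=\big(h\xi^{p^k},\,h(1-\xi)^{p^k}\big),\qquad\xi\in X,\ k\ge0.\tag{3}$$

*Proof.* An element $\xi\in K\setminus K^p$ is determined by the classes of $\xi$ and $1-\xi$ modulo $K^{*p}$. Indeed, suppose $\xi'=\alpha\xi$ and $1-\xi'=\beta(1-\xi)$ with $\alpha,\beta\in K^p$. Then $(\alpha-\beta)\xi=1-\beta$, which forces $\alpha=\beta=1$. Since $\Gamma K^{*p}/K^{*p}$ has $p^s$ elements, the set
$$X_0=\{\xi\in K\setminus K^p:\ \xi,\,1-\xi\in\Gamma K^{*p}\}\supset X$$
has at most $p^{2s}$ elements.

Discard the at most $|\Delta|$ solutions with $x/h\in\Delta$. Every other solution has the form (3) for a unique pair $(\xi,k)$ with $\xi\in K\setminus K^p$ and $k\ge0$. If $(\xi,k)$ and $(\xi',k')$ both occur and $k\le k'$, then dividing the solutions and extracting $p^k$-th roots gives
$$\xi\in(\xi')^{p^{k'-k}}\Gamma,\qquad1-\xi\in(1-\xi')^{p^{k'-k}}\Gamma.$$
This has three consequences.

* Taking $k=k'$: at most $p^{2s}$ solutions have any given $k$.
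* Taking $k<k'$: we have $\xi\in X_0$ unless $k$ is the largest exponent that occurs.
* Taking $k<k'$ and $\xi=\xi'$: any $\xi$ that occurs twice lies in $X$.

So $C_0=|\Delta|+2p^{2s}$ works. ∎

**Proposition 3.2.** *Fix $a,b\in M\setminus\{0\}$. For a weight $w\geq0$ and a set $E\subset\mathbb Z^d\times\mathbb Z^d$, put $\mu=w^2$ and*
$$\rho_E(c)=\sum_{(n,m)\in E,\ u^na+u^mb=c}w(n)w(m).$$
*There is a constant $C$, independent of $w$, $E$ and $\eta\in(0,1]$, such that*
$$\sum_{c\ne0}\rho_E(c)^2\le C\big(\mu^{\otimes2}(E)+\eta^{1/2}+\eta^{-2}\delta_{a,b}(w)\big).$$

*Proof.* Apply Lemma 2.1 to $\mathcal Ra+\mathcal Rb$. If $\phi(b)=0$, then $\phi(a)\neq0$, so $c$ determines $n$ and hence $m$. The left side is then at most $\mu^{\otimes2}(E)$. The case $\phi(a)=0$ is symmetric.

Now assume $\phi(a)\phi(b)\neq0$. The substitutions $x=u^n\phi(a)$ and $y=u^m\phi(b)$ are injective. Put $A(x)=w(n)$ and $B(y)=w(m)$, extended by zero to $K$, and regard $E$ as a set of pairs $(x,y)$. For $h\in K$ let
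$$\tilde\rho(h)=\sum_{\phi(c)=h}\rho_E(c)=\sum_{(x,y)\in E,\ x+y=h}A(x)B(y).$$
By Cauchy–Schwarz, $\tilde\rho(h)\le1$. So for any finite set $\mathcal H\subset K^*$,
$$\sum_{c\neq0}\rho_E(c)^2\le(|\mathcal H|+1)\,\delta_{a,b}(w)+\sum_{h\in K^*\setminus\mathcal H}\tilde\rho(h)^2.\tag{4}$$

In characteristic $0$, take $\mathcal H=\emptyset$. By (ESS), each $\tilde\rho(h)$ with $h\neq0$ has a bounded number of terms. So the last sum is at most $C\mu^{\otimes2}(E)$.

In characteristic $p$, take a standard $\Gamma$ containing $u_1,\dots,u_d,\phi(a),\phi(b)$. Let $\mathcal H$ be the set of $h\in K^*$ such that, for some $\xi\in X$, both
$$\sum_{x\in h\langle\xi\rangle}A(x)^2>\eta\qquad\text{and}\qquad\sum_{y\in h\langle1-\xi\rangle}B(y)^2>\eta.\tag{5}$$
Each $\xi\in X$ is transcendental over $\mathbb F_p$, since it is not a $p$-th power. So the cyclic groups $\langle\xi\rangle$ and $\langle1-\xi\rangle$ are infinite and intersect trivially, and a coset of one meets a coset of the other in at most one point. Therefore $|\mathcal H|\le|X|\eta^{-2}$.

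By Lemma 3.1, the terms of $\tilde\rho(h)$ fall into at most $C_0$ singletons and $|X|$ families (3). Apply Cauchy–Schwarz to these groups and expand the square of each group. The diagonal terms sum to at most $\mu^{\otimes2}(E)$. Dropping the restriction to $E$ in the other terms, we get
$$\sum_{h\in K^*\setminus\mathcal H}\tilde\rho(h)^2\le(C_0+|X|)\Big(\mu^{\otimes2}(E)+\sum_{\xi\in X}\Sigma_\xi\Big),$$
where
$$\Sigma_\xi=\sum_{h\in K^*\setminus\mathcal H}\ \sum_{k\ne l}A(h\xi^{p^k})A(h\xi^{p^l})\cdot B\big(h(1-\xi)^{p^k}\big)B\big(h(1-\xi)^{p^l}\big).$$

For $k\neq l$, the integer $p^k-p^l$ determines $(k,l)$. So the map $(h,k,l)\mapsto(h\xi^{p^k},h\xi^{p^l})$ is injective, and both entries lie in the coset $h\langle\xi\rangle$. The same holds for $1-\xi$.

Consider the $h$ for which the first inequality in (5) fails. Summed over these $h$ and over $k\ne l$, the squares of the $A$-products total at most $\eta$, and the squares of the $B$-products total at most $1$. By Cauchy–Schwarz, these $h$ contribute at most $\eta^{1/2}$ to $\Sigma_\xi$. For the remaining $h\notin\mathcal H$ the second inequality fails, and the same bound holds. Thus $\Sigma_\xi\le2\eta^{1/2}$, and (4) completes the proof. ∎

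## 4. Every solution contains an atypical pair

**Proposition 4.1.** *Fix $a_1,\dots,a_r\in M\setminus\{0\}$ and $\varepsilon>0$. There is $\theta>0$ with the following property. Let $\mu$ be a measure on $\mathbb Z^d$ of total mass at most $1$, all of whose atoms have mass at most $\theta$. Then there is $E\subset\mathbb Z^d\times\mathbb Z^d$ with $\mu^{\otimes2}(E)\le\varepsilon$ such that every solution of $\sum_iu^{n_i}a_i=0$ has $(n_i,n_j)\in E$ for some $i\neq j$.*

We first study the equation
$$\zeta_1g^{z_1}+\dots+\zeta_rg^{z_r}=0,\qquad z_1,\dots,z_r\in\mathbb Z^s,\tag{6}$$
in a standard group in characteristic $p$, with fixed $\zeta_i\in\Delta$. It is invariant under a common translation of the $z_i$.

Every $z\in\mathbb Z^s$ has a $p$-adic expansion $z=\sum_{k\ge0}z^{(k)}p^k$ with digits $z^{(k)}\in\{0,\dots,p-1\}^s$. Its set of *breaks* is
$$\operatorname{Br}(z)=\{k\ge1:\ z^{(k)}\neq z^{(k-1)}\}.$$
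Let $F_L$ be the set of sums of at most $L$ vectors $\pm p^ke_t$, where $k\ge0$ and $e_t$ is a standard basis vector. Adding one such vector creates at most three new breaks, at the ends of the carry. Hence $|\operatorname{Br}(z)|\le3L$ for $z\in F_L$.

**Lemma 4.2.** *(a) There is $L$ such that every nondegenerate solution of (6) satisfies $z_i-z_j\in F_L$ for all $i,j$.*

*(b) For every $J$ there is $H$ with the following property. If $(z_i)$ solves (6), $|\operatorname{Br}(z_1)|\le J$, $k\in\operatorname{Br}(z_1)$ and $k>H$, then $\operatorname{Br}(z_j)$ meets $[k-H,k+H]$ for some $j\neq1$.*

*Proof.* **The automaton.** A *letter* is an $r$-tuple of digits $\alpha=(\alpha_1,\dots,\alpha_r)$. For a $K$-subspace $V\subset K^r$, define the $K$-subspace
$$\tau_\alpha V=\{y\in K^r:\ (g^{\alpha_i}y_i^p)_i\in V\}.$$
Let $V_0=\{y:\sum\zeta_iy_i=0\}$. Given $(z_1,\dots,z_r)$, put $V_{k+1}=\tau_\alpha V_k$ with $\alpha=(z_i^{(k)})_i$. Since $\lfloor z/p^k\rfloor=z^{(k)}+p\lfloor z/p^{k+1}\rfloor$, we have for every $k$:
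$$(z_i)\text{ solves (6)}\iff\big(g^{\lfloor z_i/p^k\rfloor}\big)_i\in V_k.\tag{7}$$

Write the reduced row echelon basis of a subspace $V$ as
$$e_i+\sum_{j\notin P}x_{ij}(V)e_j\qquad(i\in P),$$
where $P$ is the set of pivots. Apply $y\mapsto(g^{\alpha_i}y_i^p)_i$ to the echelon basis of $\tau_\alpha V$ and rescale the pivots to $1$. The result is a family in $V$ that is again in reduced echelon form. So $\dim\tau_\alpha V\le\dim V$. If the dimensions are equal, then the pivots agree and
$$x_{ij}(V)=g^{\alpha_j-\alpha_i}\,x_{ij}(\tau_\alpha V)^p.\tag{8}$$

In such a step, each coordinate in $K^*/\Delta$ of a nonzero entry changes by $t\mapsto(t-e)/p$. Here $|e|\le p-1$, and $e=0$ except in the $s$ coordinates belonging to $\Gamma$. So these coordinates stay bounded and supported in a fixed finite set. As $\Delta$ is finite, only finitely many subspaces can be reached from a given one by steps that preserve dimension. By induction on the dimension, **the set $\mathcal V$ of all subspaces reachable from $V_0$ is finite.**

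**Proof of (a).** After a translation, all $z_i$ have nonnegative coordinates. Choose $k_*$ beyond their last nonzero digit. The dimension of $V_k$ drops at no more than $r$ positions. Removing these positions splits $[0,k_*)$ into at most $r+1$ intervals $[k,k')$ with $\dim V_k=\dim V_{k'}$.

Fix such an interval. If $x_{ij}(V_k)\neq0$, then iterating (8) and applying $\pi$ gives
$$\sum_{t=k}^{k'-1}p^t\big(z_j^{(t)}-z_i^{(t)}\big)=p^k\pi\big(x_{ij}(V_k)\big)-p^{k'}\pi\big(x_{ij}(V_{k'})\big).\tag{9}$$
Since $\mathcal V$ is finite, the right side lies in $F_{L_0}$ for a fixed $L_0$.

The graph on $\{1,\dots,r\}$ with an edge $\{i,j\}$ whenever $x_{ij}(V_k)\ne0$ is connected. Otherwise $V_k$ would be stable under the coordinate projection onto a proper component $I$. Projecting the vector in (7) and unwinding the definition of $V_k$ would give $\sum_{i\in I}\zeta_ig^{z_i}=0$, contrary to nondegeneracy.

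Hence the left side of (9) lies in $F_{rL_0}$ for all $i,j$. Each removed position contributes an element of $F_{sp}$ to $z_j-z_i$. Summing over the intervals and the removed positions proves (a).

**Proof of (b).** Let $Q=|\mathcal V|!$, so that $\tau_\alpha^{2Q}=\tau_\alpha^Q$ on $\mathcal V$ for every letter $\alpha$. Put $H=2Q(J+1)$, and suppose that the conclusion fails. Then the digits of each $z_j$ with $j\neq1$ are constant on $[k-H,k+H]$.

Divide each of $[k-H,k)$ and $[k,k+H)$ into $J+1$ blocks of length $2Q$. On each side, the digits of $z_1$ are constant on some block. So the sequence of letters of $(z_i)$ contains, within this window, a word
$$\alpha^{2Q}\,\omega\,\beta^{2Q}$$
covering the positions $k-1$ and $k$. Here $\alpha,\beta$ are letters and $\omega$ is a possibly empty word. The whole word is not constant, because $k\in\operatorname{Br}(z_1)$.

Replace it by $\alpha^{Q}\omega\beta^{3Q}$. The new word has the same length and induces the same map on $\mathcal V$. By (7) at position $k+H$, the resulting integer tuple $(z_i')$ also solves (6). The new word differs from the old one, since its first letter other than $\alpha$ comes $Q$ places earlier. But $z_j'=z_j$ for $j\neq1$, so $z_1'\ne z_1$. Subtracting the two equations gives $g^{z_1}=g^{z_1'}$, a contradiction. ∎

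*Proof of Proposition 4.1.* Apply Lemma 2.1 to $\sum\mathcal Ra_i$ and put $b_i=\phi(a_i)$. Not all $b_i$ vanish. So every solution gives a nondegenerate relation $\sum_{i\in I}u^{n_i}b_i=0$, where $|I|\ge2$ and $b_i\neq0$ for $i\in I$. There are finitely many sets $I$, so it suffices to treat the nondegenerate solutions for one of them. We relabel it as $\{1,\dots,r\}$.

In characteristic $0$, (ESS) confines $n_1-n_2$ to a fixed finite set. The set $E$ of all pairs with such a difference has $\mu^{\otimes2}(E)\le C\theta$, and we are done.

In characteristic $p$, take a standard $\Gamma$ containing $u_1,\dots,u_d$ and the $b_i$. The maps $\iota_i(n)=\pi(u^nb_i)$ are injective, and $z_i=\iota_i(n_i)$ is a nondegenerate solution of one of finitely many equations (6). The measure $\nu=\frac1r\sum_i(\iota_i)_*\mu$ has mass at most $1$ and atoms at most $\theta$.

It suffices to find $E'\subset\mathbb Z^s\times\mathbb Z^s$, with $\nu^{\otimes2}(E')$ as small as we wish, that contains a pair $(z_i,z_j)$, $i\ne j$, from each such solution. Indeed, $E=\bigcup_{i\ne j}(\iota_i\times\iota_j)^{-1}E'$ then has $\mu^{\otimes2}(E)\le r^2\nu^{\otimes2}(E')$.

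Take $L$ from Lemma 4.2(a), put $J=6L$, and take $H$ from Lemma 4.2(b), with values valid for all these equations. Fix a small $\gamma>0$.

**Step 1: localization.** Choose $m_1,m_2,\dots\in\mathbb Z^s$ successively, for as long as possible, so that $m_t+F_L$ adds $\nu$-mass more than $\gamma$ to the union of the earlier translates. This stops after at most $1/\gamma$ steps. Let $U$ be the union of the chosen translates. Then $\nu((z+F_L)\setminus U)\le\gamma$ for every $z$. Hence
$$E_0=\{(z,z'):\ z'\in(z+F_L)\setminus U\}$$
has $\nu^{\otimes2}(E_0)\le\gamma$.

If a nondegenerate solution has $(z_1,z_2)\notin E_0$, then $z_2\in U$ by Lemma 4.2(a). By the same lemma, all the $z_i$ then lie in a single set $U_t=m_t+F_{2L}$.

**Step 2: rare breaks.** Fix $t$. For $z\in U_t$, the set $\operatorname{Br}(z-m_t)$ has at most $J$ elements. For $k\ge1$ put
$$Y_k=\{z\in U_t:\ \operatorname{Br}(z-m_t)\cap[k-H,k+H]\neq\emptyset\}.$$
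Then $\sum_k\nu(Y_k)\le J(2H+1)$. So the set
$$\Pi=\{k\ge1:\ k\le H\ \text{ or }\ \nu(Y_k)>\gamma^2\}$$
has at most $H+J(2H+1)\gamma^{-2}$ elements.

A vector is determined by its breaks, its first digit, and its digits at the breaks. Therefore
$$Z=\{z\in U_t:\ \operatorname{Br}(z-m_t)\subset\Pi\}$$
has at most $C(\gamma)$ elements, where $C(\gamma)$ does not depend on $\nu$ or $t$. For each $z\in U_t\setminus Z$ choose $k(z)\in\operatorname{Br}(z-m_t)\setminus\Pi$, and put
$$E_t=(Z\times\mathbb Z^s)\cup\{(z,z'):\ z\in U_t\setminus Z,\ z'\in Y_{k(z)}\}.$$
Then $\nu^{\otimes2}(E_t)\le C(\gamma)\theta+\gamma^2$.

Consider a solution with all $z_i\in U_t$. If $z_1\in Z$, then $(z_1,z_2)\in E_t$. Otherwise, apply Lemma 4.2(b) to the solution $(z_i-m_t)_i$ and the break $k(z_1)$. It gives $j\ne1$ with $(z_1,z_j)\in E_t$.

Thus $E'=E_0\cup\bigcup_{t\ge1}E_t$ contains a pair from every nondegenerate solution, and
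$$\nu^{\otimes2}(E')\le2\gamma+C(\gamma)\theta/\gamma.$$
Choose first $\gamma$ and then $\theta$ small. ∎

## 5. Proof of Theorem 1

Call $(\lambda_1,\dots,\lambda_r)\in(M\setminus\{0\})^r$, $r\geq1$, *reduced* if $\sum\lambda_i=0$ and $\lambda_i+\lambda_j\neq0$ for all $i\neq j$. There are no reduced tuples with $r\le2$. We will also use that $a+u_1a\ne0$ for $a\neq0$, since otherwise $u_1^2a=a$.

### Sufficiency

Assume (D). Taking $b=u_1a$ and $m=n$ shows that $w_N(n)^2\le\delta_{a,b}(w_N)$. So $\|w_N\|_\infty\to0$.

**Reduced tuples are negligible.** We claim that, for fixed nonzero $a_1,\dots,a_r$,
$$\sum_{(n_i):\ (u^{n_i}a_i)_i\text{ reduced}}\ \prod_{i=1}^r|w_N(n_i)|\longrightarrow0.\tag{10}$$
We may assume $r\ge3$. Put $\mu_N=w_N^2$. For large $N$, Proposition 4.1 gives sets $E_N$ that contain a pair from every solution and satisfy $\mu_N^{\otimes2}(E_N)\to0$.

Fix $i\neq j$. Define $\rho_{E_N}$ as in Proposition 3.2, using $a_i$, $a_j$ and $|w_N|$, and put
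$$P_N=\prod_{l\neq i,j}S_{|w_N|}\chi_{a_l}.$$
The part of (10) with $(n_i,n_j)\in E_N$ is at most
$$\sum_{c\neq0}\rho_{E_N}(c)\,\widehat{P_N}(-c)\le\Big(\sum_{c\ne0}\rho_{E_N}(c)^2\Big)^{1/2}\|P_N\|_2.$$
The second factor is bounded, by Lemma 2.2 and Hölder's inequality. The first tends to $0$ by Proposition 3.2, on letting $N\to\infty$ and then $\eta\to0$. Summing over $i\neq j$ proves (10).

**Moments.** Let $f$ be a real mean-zero trigonometric polynomial. Write
$$S_N=S_{w_N}f=\sum_{\lambda\ne0}c_N(\lambda)\chi_\lambda,\qquad c_N(\lambda)=\sum_{u^na=\lambda}w_N(n)\hat f(a).$$
The norms $s_N=\|S_N\|_2$ are bounded, $c_N(-\lambda)=\overline{c_N(\lambda)}$, and $\|c_N\|_\infty\le\|w_N\|_\infty\|f\|_A\to0$. By (10), for every $j\ge1$,
$$\Theta_j(N):=\sum_{(\lambda_1,\dots,\lambda_j)\text{ reduced}}\ \prod_i|c_N(\lambda_i)|\longrightarrow0.$$

The moment $\mathbb ES_N^r$ is the sum of $\prod_i c_N(\lambda_i)$ over all $r$-tuples with sum $0$. Say that a tuple *fits* a perfect matching of $\{1,\dots,r\}$ if $\lambda_i+\lambda_j=0$ for every matched pair.

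* The tuples that fit a given matching contribute exactly $s_N^r$.
* The tuples that fit two given distinct matchings contribute, in absolute value, at most $s_N^{r-4}\sum_\lambda|c_N(\lambda)|^4=o(1)$. This is because two pairs of the first matching are then tied together.
* If a tuple fits no matching, then removing a maximal family of disjoint cancelling pairs leaves a nonempty reduced tuple. Such tuples contribute, in absolute value, at most $C_r\sum_{j=1}^rs_N^{r-j}\Theta_j(N)=o(1)$.

Hence $\mathbb ES_N^r=m_rs_N^r+o(1)$, where $m_r$ is the number of perfect matchings of $r$ points, which is the $r$-th moment of $\mathcal N(0,1)$. Apply the method of moments along subsequences on which $s_N$ converges. It follows that $S_N$ is asymptotically Gaussian.

**Approximation.** Let $f\in\mathcal F$. Truncating its Fourier series to increasing finite symmetric sets gives real trigonometric polynomials $f_k$ with $\|f-f_k\|_*\to0$, by dominated convergence. By (1), $\sup_N\|S_{w_N}f-S_{w_N}f_k\|_2\to0$. So the characteristic functions and the variances are approximated uniformly in $N$. This proves (a).

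### Necessity

Let $A\subset M\setminus\{0\}$ be finite and symmetric, and let $f=\sum_{a\in A}\chi_a$. In the notation above, $c_N\ge0$, and $c_N(u^na)\ge w_N(n)$ for $a\in A$. By Lemma 2.2, $S_N$ is bounded in every $L^q$. So the hypothesis implies
$$\mathbb ES_N^3\to0,\qquad\mathbb ES_N^4-3s_N^4\to0.$$

First let $A$ contain $a$, $u_1a$ and $-(a+u_1a)$ for some $a\ne0$. Then $\mathbb ES_N^3\ge\sum_nw_N(n)^3$, so $\|w_N\|_\infty\to0$.

Now let $a,b\neq0$ be arbitrary and take $A=\{\pm a,\pm b\}$. Then $\|c_N\|_\infty\to0$. A $4$-tuple with sum $0$ either is reduced or fits a matching. Therefore $\mathbb ES_N^4=3s_N^4+\Theta_4(N)+o(1)$, and so $\Theta_4(N)\to0$.

For $h\in M\setminus\{0\}$, the number $(c_N*c_N)(h)^2$ is the total weight of the tuples with $\lambda_1+\lambda_2=h=-(\lambda_3+\lambda_4)$. Those that are not reduced have $\{\lambda_3,\lambda_4\}=\{-\lambda_1,-\lambda_2\}$, and their total weight is at most $2\|c_N\|_\infty^2s_N^2$. Hence
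$$\delta_{a,b}(w_N)^2\le\sup_{h\neq0}(c_N*c_N)(h)^2\le\Theta_4(N)+2\|c_N\|_\infty^2s_N^2\longrightarrow0.$$
This proves (b). ∎

## 6. Verifying the criterion

*Proof of Theorem 2.* The hypotheses are preserved when $w_N$ is replaced by $|w_N|$, so let $w=w_N\ge0$. Fix $a,b\neq0$ and put
$$\rho(c)=\sum_{u^na+u^mb=c}w(n)w(m).$$

(i) By Lemma 2.2, $\sum_c\rho(c)^2=\|S_w\chi_a\cdot S_w\chi_b\|_2^2\le C$. Also
$$\rho(u^ec)=\sum_{u^na+u^mb=c}w(n+e)w(m+e),$$
so Cauchy–Schwarz gives $|\rho(u^ec)-\rho(c)|\le2\|w(\cdot+e)-w\|_2$.

For $c\neq0$, the elements $u^{je}c$ with $0\le j<k$ are distinct, so $\rho\le\sqrt{C/k}$ at one of them. Thus
$$\delta_{a,b}(w)\le\sqrt{C/k}+2k\,\|w(\cdot+e)-w\|_2.$$
Let $N\to\infty$ and then $k\to\infty$.

(ii) and (iii). Let $D=\operatorname{supp}w$. It suffices to show that, uniformly in $c\ne0$, the equation $u^na+u^mb=c$ has $O(\log(2+\operatorname{diam}D))$ solutions in $D^2$, and $O(1)$ solutions if $G$ is connected. We may assume $c\in\mathcal Ra+\mathcal Rb$. Apply Lemma 2.1 to this module.

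If $\phi(a)\phi(b)=0$, there is at most one solution, as in Proposition 3.2. If $\phi(a)\phi(b)\ne0$ and $\phi(c)=0$, then $e=m-n$ is determined, and $u^n(a+u^eb)=c\neq0$ has at most one solution.

Suppose that all three images are nonzero. In characteristic $0$, (ESS) bounds the number of solutions. This proves (iii).

In characteristic $p$, apply Lemma 3.1 to $x=u^n\phi(a)$ and $y=u^m\phi(b)$. Two solutions in the same family (3), with exponents $k<k'$, satisfy
$$\pi(u^{n'-n})=(p^{k'}-p^k)\,\pi(\xi),\qquad\pi(\xi)\neq0.$$
Hence $p^{k'}\le C\operatorname{diam}D$. So each of the finitely many families has $O(\log(2+\operatorname{diam}D))$ members in $D^2$. This proves (ii). ∎

*Proof of Corollary 3.* The weights $w_N=|D_N|^{-1/2}\mathbf 1_{D_N}$ satisfy (i) for every $e$. By (1) and dominated convergence,
$$\|S_{w_N}f\|_2^2=\sum_e\langle f\circ T^e,f\rangle\,\langle w_N(\cdot+e),w_N\rangle\longrightarrow\sigma^2.$$
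Theorems 1 and 2 give the CLT. If $\|f\|_A<\infty$, Lemma 2.2 gives uniform integrability of all powers, so the moments converge.

Write $W_N(t)=S_{w_{N,t}}f$. Every fixed linear combination of the $w_{N,t}$ satisfies (i) after scaling, and for every $e$,
$$\langle w_{N,t}(\cdot+e),w_{N,t'}\rangle\to\prod_i\min(t_i,t_i').$$
So the finite-dimensional distributions converge, by the Cramér–Wold device. Finally, $\|w_{N,t}-w_{N,t'}\|_2^2\le C|t-t'|$, so Lemma 2.2 gives
$$\mathbb E|W_N(t)-W_N(t')|^q\le C_q|t-t'|^{q/2}.$$
Kolmogorov's criterion with $q>2d$ gives tightness. ∎

**Barycenters.** The CLT for barycenters in [7, 8] also extends to all $G$, with no moment assumption. Let $\nu$ be any probability measure on $\mathbb Z^d$ other than a point mass, and put $w_N=\nu^{*N}/\|\nu^{*N}\|_2$. Let $e\ne0$ be a difference of two points of its support. The probability densities $|\hat w_N|^2$ concentrate near the set $\{|\hat\nu|=1\}$, on which the character indexed by $e$ equals $1$. By Plancherel's theorem, (i) holds.

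**Example 6.1 (sharpness of (ii)).** Take Ledrappier's action:
$$M=\mathbb F_2[x^{\pm1},(1+x)^{-1}],\qquad u_1=x,\quad u_2=1+x.$$
Let $f=\chi_1$ and $D_N=\{(2^k,0),(0,2^k):1\le k\le N\}$. Then $|D_N|=2N\asymp\log\operatorname{diam}D_N$. Since $(1+x)^{2^k}=1+x^{2^k}$,
$$|D_N|^{-1/2}\sum_{n\in D_N}f\circ T^n=\frac{1+\chi_1}{\sqrt{2N}}\sum_{k=1}^N\chi_{x^{2^k}}.$$
The characters $\chi_1,\chi_{x^2},\chi_{x^4},\dots$ are independent uniform signs. So the limit law is $\frac12\delta_0+\frac12\mathcal N(0,2)$, which is not Gaussian. This example also shows that (iii) needs connectedness.

## 7. The critical exponent on tori

Let $G$ be a torus with dual lattice $\Lambda$, carrying a totally ergodic $\mathbb N^d$-action by surjective endomorphisms. We view $\Lambda$ inside the dual module $M$ of the invertible extension. Consider the condition
$$\sum_{k\in\Lambda,\ |k|>R}|\hat f(k)|^2=O\big((\log R)^{-2\alpha}\big).\tag{$T_\alpha$}$$

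**Proposition 7.1.** *If $\alpha>d/2$, then every real mean-zero $f\in L^2(G)$ satisfying $(T_\alpha)$ lies in $\mathcal F$, and so satisfies the CLT of Corollary 3.*

*For every such action there is a real mean-zero $f$ satisfying $(T_{d/2})$ for which $|D_N|^{-1/2}\sum_{n\in D_N}f\circ T^n$ is not tight along any Følner sequence.*

In particular, the hypothesis $\alpha>1$ in [7, Theorem 2.32] is not sufficient when $d\ge3$.

*Proof.* We use the following estimate of Damjanović–Katok [6] for automorphisms and of Levin [14, Theorem 4] for endomorphisms (see also [7, Lemma 2.25]). There are $c,\tau,\kappa>0$ such that
$$|u^nk|\ge c\,e^{\tau|n|}|k|^{-\kappa}$$
whenever $n\in\mathbb Z^d$ and both $k$ and $u^nk$ lie in $\Lambda\setminus\{0\}$. Consequently each orbit contains at most $C(\log R)^d$ points of $\Lambda$ of norm at most $R$, for $R\geq2$.

Let $f_j$ be the part of $f$ with frequencies $2^{2^j}<|k|\le2^{2^{j+1}}$. Cauchy–Schwarz on each orbit gives
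$$\|f_j\|_*\le C2^{jd/2}\|f_j\|_2\le C'2^{j(d/2-\alpha)}.$$
This is summable when $\alpha>d/2$, so $f\in\mathcal F$.

For the counterexample, fix $k\in\Lambda\setminus\{0\}$ and put $\psi=\chi_k+\chi_{-k}$. By total ergodicity the functions $\psi\circ T^n$ are orthogonal. Let $\beta(n)=(1+|n|)^{-d}$ on $\mathbb N^d$ and $\beta=0$ elsewhere, and put $f=\sum_n\beta(n)\,\psi\circ T^n$.

For $n\in\mathbb N^d$ and large $R$, the inequality $|u^nk|>R$ forces $|n|\ge c'\log R$. Since $\sum_{|n|\ge L}\beta(n)^2=O(L^{-d})$, condition $(T_{d/2})$ holds.

With $w_N=|D_N|^{-1/2}\mathbf 1_{D_N}$ we have $S_{w_N}f=S_{w_N*\beta}\psi$. Since $\sum\beta(n)=\infty$, Fatou's lemma gives
$$\|S_{w_N}f\|_2^2=2\sum_{n,m}\beta(n)\beta(m)\,\langle w_N(\cdot+n-m),w_N\rangle\longrightarrow\infty.$$
Lemma 2.2 and homogeneity give $\|S_{w_N}f\|_4\le C\|S_{w_N}f\|_2$. By the Paley–Zygmund inequality, $|S_{w_N}f|\ge\frac12\|S_{w_N}f\|_2$ with probability bounded away from $0$. So the sequence is not tight. ∎
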